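\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Area}{Area}
\numberwithin{equation}{section}

\begin{document}
\title[Minimal Heegaard surfaces in circle bundles]{Minimal Heegaard surfaces in circle bundles over hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct closed embedded minimal surfaces in every circle bundle over a closed hyperbolic surface $M$ of genus $g$, with a metric modelled on $\HH^2\times\R$ or $\widetilde{\rm SL}_2(\R)$. There are minimal Heegaard surfaces of every genus $h\ge 2g+1$. There are also minimal surfaces of every positive orientable genus and of every even nonorientable genus at least four. Each type occurs with arbitrarily large area. In particular, every Heegaard surface of $M\times\Sp^1$ is isotopic to a minimal surface, and we determine exactly which closed surfaces embed minimally in $M\times\Sp^1$.
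\end{abstract}

\maketitle

\section{Introduction}

The topology of closed embedded minimal surfaces is well understood in several model three-manifolds. Lawson \cite{L} found examples of every genus in $\Sp^3$. Meeks \cite{M} found examples of genus three in every flat three-torus, and Traizet \cite{T} found there examples of every genus $h\geq3$ with arbitrarily large area. Building on \cite{R,HTW}, Manzano, Plehnert and Torralbo \cite{MPT} determined all the topological types that occur in $\Sp^2\times\Sp^1$, for every length of the circle.

Much less is known in $M\times\Sp^1$ when $M$ is a closed hyperbolic surface. The slices, the tori over simple closed geodesics and the stable multigraphs of Meeks and Rosenberg \cite{MR} exist for every $M$, but they are incompressible. The periodic examples obtained by reflection in \cite{MRR,MPT} require $M$ to be very symmetric. This leaves two questions. Which closed surfaces embed minimally in $M\times\Sp^1$? Which Heegaard surfaces are isotopic to minimal ones? Ketover, Liokumovich and Song \cite{KLS} treat the second question for strongly irreducible splittings of any closed orientable three-manifold, but all splittings of $M\times\Sp^1$ are weakly reducible. To our knowledge both questions have remained open.

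In this paper we answer both, for every $M$ and every length of the circle. Every Heegaard surface is isotopic to a minimal surface (Theorem \ref{heegaard}). A closed connected surface embeds minimally if and only if it is orientable of positive genus or nonorientable of even genus at least four (Theorem \ref{types}). The construction works in all locally homogeneous circle bundles over $M$, so it also covers the geometry of $\widetilde{\rm SL}_2(\R)$.

We use the method of joining nearby sheets by small catenoids. The idea of letting a single sheet return close to itself is taken from Traizet's work on flat tori \cite{T}. Matching catenoids to Green's functions and balancing them by fluxes follows the doubling constructions of Kapouleas and Yang \cite{KY} and Kapouleas \cite{K}. In $\HH^2\times\R$, the closest earlier work is that of Morabito and Rodr\'iguez \cite{MoR} on saddle towers and that of Mart\'in, Mazzeo and Rodr\'iguez \cite{MMR} on gluing necks between vertical planes.

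Our sheet is the torus over a long simple closed geodesic $\Gamma$. Dehn twists produce geodesics that almost touch themselves along prescribed arcs (Lemma \ref{twist}). Over each arc we insert a column of catenoids, with as many catenoids as we like (Theorem \ref{glue}). Since nearby geodesics diverge, each column is balanced at the narrowest point of its gap. Other gaps may be far thinner than the error of the construction, so embeddedness is proved separately, by the maximum principle.

The resulting surfaces have fixed topology and unbounded area, as in the flat case. Such sequences are also known for specially chosen metrics on any three-manifold \cite{CM,D}. Here the metric is given, and no symmetry of $M$ is used.

\section{Preliminaries}

Let $M$ be a closed oriented hyperbolic surface of genus $g\geq2$. Let $\pi:N\to M$ be a principal $\R/\ell\Z$-bundle with a connection form $\omega$ whose curvature is $2\tau$ times the area form, where $\tau$ is constant. We give $N$ the metric $\pi^*ds_M^2+\omega^2$ and write $e$ for its Euler number. Then $N$ is modelled on $\HH^2\times\R$ if $\tau=0$ and on $\widetilde{\rm SL}_2(\R)$ otherwise. The Riemannian products $M\times\Sp^1$ are included.

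Let $\widetilde N$ be the pullback of $N$ to $\HH^2$. Fermi coordinates $(x,y)$ about a geodesic $\gamma\subset\HH^2$ extend to coordinates $(x,t,y)$ on $\widetilde N$, with $t\in\R/\ell\Z$, in which the metric is
\begin{equation}\label{metric}
\cosh^2y\,dx^2+dy^2+(dt\pm2\tau\sinh y\,dx)^2 .
\end{equation}
The fields $\partial_x,\partial_t$ are Killing. The \emph{vertical plane} $\pi^{-1}(\gamma)=\{y=0\}$ is flat and minimal. The mean curvature vector of any other level set of $y$ points towards it.

Write $z=(x,t)$. The area density of a graph $y=v(z)$ is
\begin{equation}\label{F}
\begin{aligned}
F&=\big(\cosh^2v\,(1+v_t^2)+(v_x\mp2\tau v_t\sinh v)^2\big)^{1/2}\\
&=1+\tfrac12(v^2+|\nabla v|^2)+O(|v|^3+|\nabla v|^3).
\end{aligned}
\end{equation}
For $v$ small in $C^1$, its mean curvature (the trace of the second fundamental form) is therefore
\begin{equation}\label{H}
H=\Delta v-v+O\big((|v|+|\nabla v|^2)|\nabla^2v|+|\nabla v|^2+v^2\big).
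\end{equation}

On the cylinder $\R\times\R/\ell\Z$ let
$$G(z)=\sum_{k\in\Z}K_0(|z+(0,k\ell)|),\qquad K_0(\rho)=\int_0^\infty e^{-\rho\cosh u}\,du .$$
Then $(\Delta-1)G=-2\pi\delta_0$. The function $G$ is positive and even in each variable. It decays like $e^{-|x|}$ together with its derivatives, and near $0$
$$G=-\log|z|+c_0+O(|z|^2\log|z|).$$
Since $K_0''>0$, the function $\psi(t)=G(0,t)$ is strictly convex on $(0,\ell)$.

Besides the maximum principle and Schauder theory, we use the following results.

\begin{thm}\label{straight}(Geodesic representatives, \cite{B,FM})
\begin{itemize}
\item[(1)] Let a simple closed curve and a multicurve in $M$ be transverse and form no bigon. Suppose all their components are essential and pairwise nonisotopic. Then an isotopy of $M$ makes all of them geodesic.
\item[(2)] In a compact hyperbolic surface with geodesic boundary, a system of disjoint, essential, pairwise nonparallel arcs is isotopic to a system of disjoint geodesic arcs orthogonal to the boundary.
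\end{itemize}
\end{thm}

\begin{thm}\label{schultens}(Heegaard surfaces of a product, \cite{S})\\
Every Heegaard surface of $M\times\Sp^1$ has genus at least $2g+1$, and two Heegaard surfaces of the same genus are isotopic.
\end{thm}

\section{Long geodesics with short bridges}

A \emph{bridge} of a simple closed geodesic $\Gamma\subset M$ is a geodesic arc that meets $\Gamma$ only at its endpoints, and does so orthogonally. The endpoints are its \emph{feet}. Consider a sequence of simple closed geodesics $\Gamma$, each with $n\ge1$ disjoint bridges $a_1,\dots,a_n$, together with numbers $\eps\to0$. We omit the index of the sequence and put $\Lambda=\log(1/\eps)$. The sequence is \emph{admissible} if, for a fixed $C$,
\begin{itemize}
\item[(B1)] $C^{-1}\eps\le|a_i|\le C\eps$ for all $i$;
\item[(B2)] any two of the $2n$ feet are at distance at least $\Lambda$ along $\Gamma$.
\end{itemize}

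\begin{lem}\label{twist}
Let $\Gamma_0$ be an essential simple closed curve, and let $\mu$ be a multicurve transverse to $\Gamma_0$ that forms no bigon with it. Let $a_1^0,\dots,a_n^0$ be arcs of $\mu\setminus\Gamma_0$ with $2n$ distinct endpoints. Suppose no $a_i^0$ is parallel to another arc of $\mu\setminus\Gamma_0$ in $M$ cut along $\Gamma_0$. Then there is an admissible sequence whose members $(\Gamma;a_1,\dots,a_n)$ are images of $(\Gamma_0;a^0_1,\dots,a_n^0)$ under diffeomorphisms of $M$.
\end{lem}

\begin{proof}
Discard the components of $\mu$ that contain no $a_i^0$. The others are essential, because there are no bigons. They are pairwise nonisotopic, because an annulus between two of them would make some $a_i^0$ parallel to another arc. So we may assume that $\Gamma_0$ and $\mu$ are geodesic.

For large $D$, let $\Phi$ be the product of the $\lfloor D/|c|\rfloor$-th powers of the Dehn twists about the components $c$ of $\mu$. Let $\Gamma$ be the geodesic isotopic to $\Phi(\Gamma_0)$, and let $a_i$ be the bridges corresponding to $\Phi(a_i^0)$ by Theorem \ref{straight}(2). Put $\eps=e^{-D/2}$.

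Lift $a_i^0$ to a segment of a lift $\lambda$ of $\mu$, which we take to be the imaginary axis of the upper half-plane. Let $\gamma_0,\gamma_0'$ be the lifts of $\Gamma_0$ through the ends of the segment. Let $\Omega_-,\Omega_+$ be the complementary regions of the preimage of $\mu$ immediately to the left and right of $\lambda$. The geodesics $\gamma_0,\gamma_0'$ leave $\Omega_-$ through two different lifts of $\mu$. Otherwise they would cut out a rectangle, making $a_i^0$ parallel to another arc. These two lifts cut off disjoint compact intervals $I_-,I_-'\subset(-\infty,0)$. In the same way we get disjoint compact intervals $I_+,I_+'\subset(0,\infty)$. None of the four intervals depends on $D$.

Choose the lift of $\Phi$ that is the identity on $\Omega_-$ away from the twisting collars. On $\Omega_+$ it is $w\mapsto e^{D'}w$ away from the collars, where $D'=D+O(1)$, after an inversion if necessary. Hence the corresponding lifts $\gamma,\gamma'$ of $\Gamma$ join $I_-$ to $e^{D'}I_+$ and $I_-'$ to $e^{D'}I_+'$. After scaling by $\eps$, their endpoints are $(-\eps p,q/\eps)$ and $(-\eps p',q'/\eps)$. Here $p,q,p',q'$ stay in a compact subset of $(0,\infty)$, and $|p-p'|$ and $|q-q'|$ are bounded below. Since $\gamma\cap\gamma'=\emptyset$, the numbers $p-p'$ and $q-q'$ have the same sign.

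In the Fermi coordinates $x=\log|w|$, $\tanh y={\rm Re}\,w/|w|$ about $\lambda$, the geodesic $\gamma$ is
$$\tanh y=\eps\,\frac{q^{-1}e^x-pe^{-x}}{1-\eps^2p/q},$$
and similarly for $\gamma'$. So for $|x|\le\Lambda/2+O(1)$, the distance from a point of $\gamma$ to $\gamma'$ is comparable to $\eps\cosh x$. This distance is a convex function on $\gamma$. Its minimum $|a_i|$ is therefore comparable to $\eps$, and is attained at a bounded value of $x$. This proves (B1).

The same formula shows that the segment of $\gamma$ of length $\Lambda$ centred at the foot lies within $O(\eps^{1/2})$ of $\lambda$. Different feet on $\gamma$ come from different points of $\gamma_0$, hence from different lifts of $\mu$. These lifts are a definite distance apart. So the segments are disjoint, which proves (B2).
\end{proof}

\begin{lem}\label{examples}
There are admissible sequences of the following two kinds.
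\begin{itemize}
\item[(1)] $\Gamma$ separates $M$, $n=2g$, and the bridges cut each side of $\Gamma$ into a disk.
\item[(2)] $\Gamma$ does not separate $M$, $n=1$, and the bridge joins opposite sides of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Take surfaces $M_1,M_2$ with one boundary circle each and genera $g_1,g_2\ge1$, where $g_1+g_2=g$. In $M_k$ choose $2g_k$ disjoint arcs that cut it into a disk. These will be the $a_i^0$. They appear $4g_k$ times on the boundary of the disk. Choose a further arc $b_k$ in the disk with at least two of these appearances on each side. It is essential and parallel to no $a_i^0$.

Take $p_k$ parallel copies of $b_k$, where $2g_1+p_1=2g_2+p_2$ is large. The endpoints on $\partial M_k$ form two blocks of $p_k$ consecutive points, separated by two groups of bounded size. Glue $M_1$ to $M_2$, matching endpoints, with a quarter turn. Then the groups of each side fall inside the blocks of the other, so the $a_i^0$ have distinct endpoints. The arcs form a multicurve $\mu$, with no bigons since all arcs are essential. Identify the glued surface with $M$ and apply Lemma \ref{twist}.

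(2) In a surface of genus $g-1$ with two boundary circles, take two disjoint nonparallel arcs $a_1^0$ and $b$ joining the two circles. Glue the circles so that each end of $a_1^0$ meets an end of $b$, and apply Lemma \ref{twist}.
\end{proof}

\section{Embedded minimal surfaces near a vertical torus}

\begin{thm}\label{glue}
Fix an admissible sequence and positive integers $m_1,\dots,m_n$. For small $\eps$ there is a closed embedded minimal surface in $N$ of area at least $\ell|\Gamma|/2$. It is isotopic to the surface obtained from the torus $T=\pi^{-1}(\Gamma)$ by attaching, for each $i$, tubes along $m_i$ disjoint lifts of $a_i$.
\end{thm}

\begin{proof}
Put $s=\eps/\Lambda$ and $r=\eps^{3/4}$. Constants are independent of $\eps$ and of the parameters introduced below.

\medskip\noindent\emph{Step 1. The approximate surface.}
Fix a bridge, of length $\eta$, and write $m$ for its integer $m_i$. Lift it to $\HH^2$ and use the coordinates \eqref{metric} about its perpendicular bisector. The bridge is $\{x=0,\ |y|\le\eta/2\}$, and the lifts $\gamma^\pm$ of $\Gamma$ through its feet are
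$$\tanh y=\pm\tanh(\eta/2)\cosh x .$$
The parameters of the bridge are points $z_j=(x_j,t_j)$, $1\le j\le m$, with
\begin{equation}\label{par}
|x_j|\le\delta,\quad t_j=\theta+\frac{j\ell}m+w_j,\quad \theta\in\R/\ell\Z,\quad \sum_jw_j=0,\quad |w|\le\frac{\ell}{8m}.
\end{equation}
The constant $\delta\le1/4$ is chosen in Step 4. Let $P$ be the product of these parameter sets over all bridges.

Define
$$V(z)=\frac\eta2\cosh x-\sum_js_jG(z-z_j),\qquad R_j(z)=V(z)-s_j\log|z-z_j| .$$
Then $\Delta V=V$ away from the $z_j$. We determine the $s_j$ by $R_j(z_j)=s_j\log(2/s_j)$, that is,
$$s_j\Big(\log\frac2{s_j}+c_0\Big)+\sum_{l\ne j}s_lG(z_j-z_l)=\frac\eta2\cosh x_j .$$
In the unknowns $2\Lambda s_j/\eta$, the left side divided by $\eta/2$ tends to the identity in $C^1$ on compact sets of positive values. So there is a solution depending smoothly on the parameters, with
\begin{equation}\label{size}
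s_j=\frac{\eta\cosh x_j}{2\Lambda}(1+o(1)),\qquad \frac{\partial s_j}{\partial z_l}=O(s).
\end{equation}

Fix $\rho_0>0$ so that the disks of radius $4\rho_0$ about the $z_j$ are embedded, disjoint and contained in $\{|x|<1\}$. Near $z_j$ write $\rho=|z-z_j|$. The approximate surface $X$ has three kinds of pieces.
\begin{itemize}
\item[(i)] The \emph{necks} are the coordinate catenoids
$$z=z_j+s_j\cosh\xi\,(\cos\varphi,\sin\varphi),\qquad y=s_j\xi,\qquad \rho\le r .$$
The part $|\xi|\le1$ of a neck is its \emph{core}.
\item[(ii)] Over the rest of $\{|x|\le1\}$ we take the graphs $y=\pm V$, joined to the necks by a cutoff on $r\le\rho\le2r$. On this annulus
$$V-s_j\arccosh(\rho/s_j)=O(\eps r+s^3/r^2)=O(\eps^{3/2}),$$
and the same holds after applying derivatives scaled by $\rho$.
\item[(iii)] Away from the feet we take a normal graph over $T$, defined next.
\end{itemize}

Let $(z',y')$ be the coordinates \eqref{metric} about $\gamma^\pm$. Normalize them so that $z'=z$ over the foot, $x'$ increases with $x$, and $y'>0$ on the bridge. For $|x|\le3$ and $y=O(\eps)$ we have
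$$z'=z+O(\eps),\qquad y'=\tfrac\eta2\cosh x\mp y+O(\eps^2).$$
To the foot we assign the normal field $\sum_js_jG(z'-z_j)\,\partial_{y'}$ on $\pi^{-1}(\gamma^\pm)$. Summing over all lifted feet on a lift of $\Gamma$ gives a normal field on $T$ that solves $\Delta U=U$ away from its poles. Piece (iii) is its graph. By (B2), the other feet contribute $O(\eps^2)$ near a given foot. So on $1\le|x|\le2$ this graph is $\pm y=V+O(\eps^2)$, with derivatives, and we join it to piece (ii) there by a cutoff.

Thus $X$ is an immersion of a closed surface, with local unit normal $\nu$. If $X$ is one-sided, the functions below are understood as sections of the normal bundle. Extend $\rho$ from $\{\rho\le2\rho_0\}$ to a positive function that is constant outside the disks of radius $4\rho_0$. The induced metric multiplied by $\rho^{-2}$ has uniformly bounded geometry. Let $\|\cdot\|_k$ be its $C^{k,1/2}$ norm. Then
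\begin{equation}\label{err}
\|\rho^2H\|_0\le C\eps^{3/2}.
\end{equation}
Indeed, on the necks the metric \eqref{metric} is Euclidean up to $O(\eps)$ and has bounded Christoffel symbols, so $\rho^2H=O(\rho^2+\eps s)$. The cutoff near $\rho=r$ contributes $O(\eps^{3/2})$. On the graphs the height is $O(\eps)$ in the scaled norms, so \eqref{H} gives $\rho^2H=O(\eps^2+\eps^3/\rho^2)$.

\medskip\noindent\emph{Step 2. The linear problem.}
Let $d\sigma=(1+O(\eps))\rho^{-2}dA$ be a smooth measure that equals $d\xi\,d\varphi$ on the cores. Put $X_u=\exp_X(u\nu)$, and define $\mathcal H(u)$ by
$$\frac{d}{d\lambda}\Big|_{\lambda=0}\Area(X_{u+\lambda v})=-\int\mathcal H(u)\,v\,d\sigma .$$
The linearization of $\mathcal H$ at $0$ is
$$L=\frac{dA}{d\sigma}\big(\Delta_X+|A|^2+{\rm Ric}(\nu,\nu)-H^2\big).$$
On any region where $\rho$ is bounded below, $\rho^{-2}L$ converges to the flat operator $\Delta-1$, by \eqref{H}. Extend the coordinates $(\xi,\varphi)$ of a neck to $\rho\le\rho_0$ by $\rho=s_j\cosh\xi$. There
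\begin{equation}\label{L}
L=\partial_\xi^2+\partial_\varphi^2+2\sech^2\xi+E,
\end{equation}
where $E$ is a second order operator with coefficients $O(\eps^{1/2}+\rho^2)$. For $\rho\le r$ this follows by comparison with the Euclidean catenoid. For $\rho\ge r$ it follows because the squared slope and $\sech^2\xi$ are $O(\eps^2/r^2)$. The term $\rho^2H^2$ is $O(\eps\Lambda^2)$ by \eqref{err}.

Orient the necks so that the Euclidean normal is $(J^1,J^2,-\tanh\xi)$, where
$$J^1=\sech\xi\cos\varphi,\qquad J^2=\sech\xi\sin\varphi .$$
Fix a nonzero smooth function $\beta(\xi)\ge0$ supported in $(-1,1)$. On the $j$-th neck put $Z_j^a=\beta J^a$ for $a=1,2$. Then $\int Z_j^aJ^b\,d\xi\,d\varphi=\kappa\delta_{ab}$ with $\kappa>0$. Here and below, $j$ runs over the necks of all bridges when no bridge is specified.

\begin{lem}\label{linear}
For small $\eps$ and every $f$, there are unique $u$ and $c=(c_j^a)$ with
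$$Lu=f+\sum c_j^aZ_j^a,\qquad \int uZ_j^a\,d\xi\,d\varphi=0\quad\text{for all }j,a.$$
They satisfy $\|u\|_2+|c|\le C\Lambda^2\|f\|_0$.
\end{lem}

\begin{proof}
The problem has Fredholm index zero, so it suffices to prove the estimate. Multiply the equation by $J^a$ and integrate over a neck. The function $J^a$ is annihilated by $L-E$, and it is $O(\eps^{1/4})$ on the boundary of the neck. Hence $|c|\le C\|f\|_0+C\eps^{1/4}\|u\|_2$. With Schauder estimates this gives
$$\|u\|_2\le C(\sup|u|+\|f\|_0).$$
If the lemma fails, there is thus a sequence with $\eps\to0$, $\sup|u|=1$ and $\Lambda^2\|f\|_0\to0$. Along it $\|u\|_2\le C$ and $c\to0$.

Fix $\rho_1\in(0,\rho_0)$. Any limit of $u$ about points with $\rho\ge\rho_1$ is a bounded solution of $\Delta u=u$ on $\R\times\R/\ell\Z$ minus finitely many points. The singularities are removable, so the limit is zero. Hence $u\to0$ uniformly on $\{\rho\ge\rho_1\}$.

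Next let $\bar u(\xi)$ be the mean of $u$ over $\varphi$, on the cylinder around one neck. By \eqref{L},
$$\bar u''+2\sech^2\xi\;\bar u=h,\qquad |h|\le o(\Lambda^{-2})+C\rho^2 .$$
The homogeneous solutions are $\tanh\xi$ and $\xi\tanh\xi-1$. The kernel for variation of constants is bounded by $2+|\xi-\xi'|$. The set $\rho\le\rho_1$ is an interval $|\xi|\le\xi_1$ with $\xi_1=O(\Lambda)$. So on this interval
$$\bar u=b\tanh\xi+b'(\xi\tanh\xi-1)+o(1)+O(\rho_1^2).$$
Since $\bar u(\pm\xi_1)\to0$, we get $|b|+|b'|\xi_1\le o(1)+C\rho_1^2$. As $\rho_1$ is arbitrary, $\bar u\to0$ uniformly.

Finally take points where $|u|=1$. There $\rho\to0$. If $|\xi|\to\infty$ at these points, a translate of $u$ converges to a bounded harmonic function on a cylinder with zero means. This function is zero, a contradiction. If $\xi$ stays bounded, $u$ converges to a nonzero bounded solution of
$$(\partial_\xi^2+\partial_\varphi^2+2\sech^2\xi)u=0 .$$
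Separating variables shows that such a solution is a combination of $\tanh\xi$, $J^1$ and $J^2$. The first coefficient vanishes because the means vanish, and the other two vanish by the orthogonality conditions. This is again a contradiction.
\end{proof}

\noindent\emph{Step 3. The nonlinear problem.}
Write $\mathcal H(u)=\mathcal H(0)+Lu+Q(u)$. Rescaling the ambient metric by $\rho^{-2}$ near each point, and using $\rho\ge s/C$, we obtain
$$\|Q(u)-Q(u')\|_0\le Cs^{-1}(\|u\|_2+\|u'\|_2)\|u-u'\|_2$$
whenever $\|u\|_2$ and $\|u'\|_2$ are at most a small multiple of $s$. By \eqref{err} and Lemma \ref{linear}, the contraction principle applies in the ball of radius $\eps^{4/3}$. For each point of $P$ it gives $u$ and $c$ with
\begin{equation}\label{sol}
\mathcal H(u)=\sum c_j^aZ_j^a,\qquad\int uZ_j^a\,d\xi\,d\varphi=0,\qquad\|u\|_2\le\eps^{4/3}.
\end{equation}
The construction extends slightly beyond $P$. Locally in the parameters we parametrize the surfaces by one fixed surface, keeping the coordinates $(\xi,\varphi)$ on the cores. By the implicit function theorem, $u$ and $\mathcal A=\Area(X_u)$ depend smoothly on the parameters.

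\medskip\noindent\emph{Step 4. Balancing.}
Let $H_u$, $\nu_u$, $dA_u$ refer to $X_u$. By \eqref{sol}, $H_u$ vanishes outside the cores. On a core, $\nu_u$ differs from the Euclidean normal of the catenoid by $O(\eps^{4/3}/s)=O(\eps^{1/4})$. Hence, if $Y=\partial_a+O(\eps)$ on the $j$-th core, where $\partial_1=\partial_x$ and $\partial_2=\partial_t$, then
\begin{equation}\label{core}
\int_{j\text{-th core}}H_u\langle Y,\nu_u\rangle\,dA_u=\kappa c_j^a+O(\eps^{1/4}|c|).
\end{equation}

Differentiate $\mathcal A$ with respect to the $a$-th coordinate $z_j^a$ of $z_j$. The derivative of $u$ contributes nothing, since it is still orthogonal to every $Z$. At fixed $u$, by \eqref{size}, the variation field is $\partial_a+O(\eps)$ on the $j$-th core and $O(\eps)$ on the other cores. So
\begin{equation}\label{grad}
\frac{\partial\mathcal A}{\partial z_j^a}=-\kappa c_j^a+O(\eps^{1/4}|c|).
\end{equation}
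In particular, at a critical point of $\mathcal A$ we have $c=0$, and $X_u$ is minimal.

We now compute $c$. Consider the annulus of $X_u$ around the $j$-th neck that is cut out by $|z-z_j|\le\rho_0$. Since $\partial_a$ is Killing, the integral \eqref{core} with $Y=\partial_a$ equals the flux of $\partial_a$ through the two boundary circles. Near them $X_u$ consists of graphs $\pm y=V+O(\eps^{4/3})$, with the error taken in $C^1$. The flux through a curve on a graph $y=v$ is $\oint(Fn_a-v_aF_{\nabla v}\cdot n)$, where $n$ is the outer normal in the $z$-plane. By \eqref{F}, each circle contributes
$$\oint\Big(\tfrac12(V^2+|\nabla V|^2)\,n_a-V_a\,\partial_nV\Big)+O(\eps^{7/3}).$$
Since $\Delta V=V$, this integral does not depend on the radius. Inserting $V=s_j\log\rho+R_j$ and letting the radius tend to zero gives the value $-2\pi s_j\,\partial_aR_j(z_j)$. Thus $|c|=O(\eps^2)$, and \eqref{grad} becomes
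\begin{equation}\label{force}
\nabla_{z_j}\mathcal A=4\pi s_j\Big(\big(\tfrac\eta2\sinh x_j,\,0\big)-\sum_{l\ne j}s_l\nabla G(z_j-z_l)\Big)+O(\eps^{9/4}),
\end{equation}
where $l$ runs over the necks of the same bridge. The error is $o(s^2)$.

We examine \eqref{force} on the boundary of $P$. Suppose first that $|w|=\ell/(8m)$ for some bridge with $m\geq2$. Then
$$\sum_jw_j\frac{\partial\mathcal A}{\partial t_j}=-4\pi\Big(\frac{\eta}{2\Lambda}\Big)^2\Big(\sum_{l<j}(w_j-w_l)\,\psi'(t_j-t_l)+O(\delta)+o(1)\Big).$$
If each $t_j-t_l$ in the last sum is replaced by $(j-l)\ell/m$, the sum vanishes, because $\psi'$ is odd and $\ell$-periodic. By the strict convexity of $\psi$, the actual sum is therefore bounded below by a positive constant. We fix $\delta$ so small that the whole expression is negative for small $\eps$. Suppose next that $|x_j|=\delta$. Since $\eta/s\to\infty$, formula \eqref{force} gives $x_j\,\partial\mathcal A/\partial x_j>0$.

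So the flow of $-\nabla\mathcal A$ points strictly into $P$ on the $x$-faces and strictly out of $P$ on the $w$-faces. Assume that $\mathcal A$ has no critical point in $P$. Then every trajectory leaves $P$ through a $w$-face, and the exit point depends continuously on the initial point. If all $m_i=1$ there is no such face, a contradiction. Otherwise let $B$ be the product of the balls in the $w$-variables. Start at points with all $x_j=0$ and all $\theta=0$, and project the exit point to $B$. This retracts $B$ onto $\partial B$, which is impossible. Hence $\mathcal A$ has a critical point. From now on $\Sigma$ denotes the corresponding minimal immersion $X_u$.

\medskip\noindent\emph{Step 5. Embeddedness.}
The preimage of $\Sigma$ in $\widetilde N$ consists of necks and of one \emph{sheet} $S_\gamma$ for each lift $\gamma$ of $\Gamma$. The sheet is a cylinder with holes, lying within $C\eps$ of $\pi^{-1}(\gamma)$.

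Fix a lifted bridge $b$ and use its coordinates. Near $z_j$ we have $V=\frac\eta2\cosh x+s_j\log\rho+O(s)$. By \eqref{size}, it follows that $V\ge\eta/10$ wherever $\rho\geq r$ and $|x|\le2$. So the two graphs and the necks of $b$ form an embedded piece of $X$, with a tubular neighbourhood of radius $s/C$. Since $\|u\|_2=o(s)$, the corresponding piece $\Sigma_b$ of $\Sigma$ is embedded. Away from these pieces a sheet is a graph over $\pi^{-1}(\gamma)$. Hence each sheet is embedded.

Let $Q_b\subset\HH^2$ be the quadrilateral between $\gamma^+$ and $\gamma^-$ where $|x|\le2$. No other lift of $\Gamma$ meets $Q_b$, since it would run from $x=-2$ to $x=2$ and cross $b$. The necks of $b$ project into $Q_b\cap\{|x|<1\}$. Their boundary circles satisfy
$$\pm y=\tfrac\eta8\cosh x_j\,(1+o(1)).$$
A path from the projection of such a circle to another lift of $\Gamma$ must first leave $Q_b$. Thus each boundary circle of $S_\gamma$ projects into the cell
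$$\mathcal V_\gamma=\{q\in\HH^2:\ d(q,\gamma)<d(q,\gamma')\text{ for all lifts }\gamma'\ne\gamma\}.$$

We claim that the whole sheet $S_\gamma$ projects into $\mathcal V_\gamma$. Let $\gamma'\neq\gamma$ be another lift. The geodesics orthogonal to the common perpendicular of $\gamma$ and $\gamma'$ foliate $\HH^2$, and one of them is equidistant from $\gamma$ and $\gamma'$. Consider the part of $S_\gamma$ lying over the closed half-plane that is bounded by this leaf and contains $\gamma'$. This part is compact and misses $\partial S_\gamma$. If it were nonempty, $S_\gamma$ would touch the vertical plane over some leaf from one side at an interior point. By the maximum principle $S_\gamma$ would lie in that plane, which is absurd. This proves the claim, so the sheets are pairwise disjoint.

At every point of the projection of a neck of $b$, any nearest lift of $\Gamma$ is $\gamma^+$ or $\gamma^-$. So this neck can meet only the sheets $S_{\gamma^\pm}$ and the necks attached to them. By (B2), any such intersection would take place within $\Sigma_b$, which is embedded. Hence $\Sigma$ is embedded.

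It remains to identify the isotopy class. The cell $\mathcal V_\gamma$ contains the perpendicular segment from any of its points to $\gamma$. So we may slide the graphical part $\rho\geq\rho_0$ of each sheet along the $y'$-lines, without creating intersections, until it agrees with $T$ on $\rho\ge2\rho_0$. Each remaining annulus lies between $\pi^{-1}(\gamma^+)$ and $\pi^{-1}(\gamma^-)$, and is a standard tube about the arc $z=z_j$. Finally, $\Sigma$ is a graph of small slope over all but a bounded part of $T$, and $|\Gamma|\ge2\Lambda$. This gives the area bound.
\end{proof}

\begin{rem}\label{top}
Put $\mathbf m=\sum m_i$. Then $\Sigma$ is connected and $\chi(\Sigma)=-2\mathbf m$. If every bridge has both ends on the same side of $\Gamma$, then $\Sigma$ is two-sided, hence orientable of genus $\mathbf m+1$. Otherwise it is one-sided, hence nonorientable of genus $2\mathbf m+2$. Its area tends to infinity as $\eps\to0$.
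\end{rem}

\section{Minimal surfaces with prescribed topology}

\begin{thm}\label{heegaard}
For every $h\ge2g+1$, the manifold $N$ contains a sequence of embedded minimal Heegaard surfaces of genus $h$ whose areas tend to infinity. If $e=0$, in particular if $N$ is a Riemannian product $M\times\Sp^1$, then every Heegaard surface of $N$ is isotopic to infinitely many noncongruent minimal surfaces.
\end{thm}

\begin{proof}
Apply Theorem \ref{glue} to the sequence of Lemma \ref{examples}(1), with positive integers $m_1,\dots,m_{2g}$ of sum $h-1$. By Remark \ref{top} the surfaces have genus $h$ and unbounded area.

Let $M_1,M_2$ be the two sides of $\Gamma$. Let $N_k$ be $\pi^{-1}(M_k)$ with the solid tubes over the bridges of $M_k$ drilled out. The tubes over $a_i$ cut the annulus $\pi^{-1}(a_i)$ into $m_i$ disks, which are properly embedded in $N_k$. Cutting $N_k$ along all these disks leaves a circle bundle over a disk, that is, a solid torus. Hence $N_k$ is a handlebody. Each side of the tubed torus is one of the $N_k$ together with the solid tubes drilled from the other, attached as $1$-handles. So both sides are handlebodies.

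If $e=0$, then $N$ is diffeomorphic to $M\times\Sp^1$, and the last assertion follows from Theorem \ref{schultens}.
\end{proof}

\begin{thm}\label{types}
Each of the following closed connected surfaces has minimal embeddings in $N$ of arbitrarily large area:
\begin{itemize}
\item[(1)] the orientable surfaces of genus $h\ge1$;
\item[(2)] the nonorientable surfaces of even genus $h\ge4$.
\end{itemize}
If $e\not\equiv2\pmod 4$, in particular if $N=M\times\Sp^1$, then no other closed connected surface embeds minimally in $N$.
\end{thm}

\begin{proof}
The tori $\pi^{-1}(\Gamma)$ give genus one. For the rest of (1), keep a single bridge of Lemma \ref{examples}(1) and take $m_1=h-1$. For (2), use Lemma \ref{examples}(2) with $m_1=(h-2)/2$. In both cases Theorem \ref{glue} and Remark \ref{top} apply.

Conversely, let $\Sigma\subset N$ be a closed connected embedded minimal surface. Suppose $\chi(\Sigma)\ge0$. The image of $\pi_1(\Sigma)$ in $\pi_1(M)$ is virtually abelian, so it lies in an infinite cyclic subgroup. Hence $\Sigma$ lifts to the bundle over the corresponding hyperbolic annulus. Let $y$ be the Fermi coordinate about the closed geodesic of this annulus. By the maximum principle, $|y|$ has no positive maximum on $\Sigma$. So $\Sigma$ is the torus $y=0$. This excludes the sphere, the projective plane and the Klein bottle.

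It remains to exclude odd $\chi(\Sigma)$, which is a classical parity argument (compare \cite{BW}). Let $\alpha\in H^1(N;\Z_2)$ be dual to $\Sigma$. Since $N$ is orientable, $w_1(\Sigma)=\alpha|_\Sigma$, and so $\chi(\Sigma)\equiv\alpha^3[N]\pmod 2$. We have $H_1(N;\Z)=\Z^{2g}\oplus\Z/e\Z$. If $e\not\equiv2\pmod4$, every homomorphism from this group to $\Z_2$ lifts to $\Z_4$. Then $\alpha^2={\rm Sq}^1\alpha=0$, so $\chi(\Sigma)$ is even.
\end{proof}

\begin{rem}
\begin{itemize}
\item[(1)] If $|e|\ne1$, then $H_1(N;\Z)$ needs $2g+1$ generators, so the range of genera in Theorem \ref{heegaard} is optimal. Two cases in twisted bundles are not treated here: Heegaard surfaces of genus $2g$ when $|e|=1$, and nonorientable surfaces of odd genus when $e\equiv2\pmod4$.
\item[(2)] Lifting the surfaces in $M\times\Sp^1$ gives properly embedded minimal surfaces in $\HH^2\times\R$. They are invariant under any prescribed cocompact torsion-free Fuchsian group and any prescribed vertical translation.
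\end{itemize}
\end{rem}

\end{document}
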